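\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\cc{\mathcal{C}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}

\title{Colorful ham sandwich partitions with more colors than dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kano and Kyn\v{c}l conjectured that any $dn$ points in general position in $\rr^d$, colored so that no color is used more than $n$ times, span $n$ pairwise disjoint rainbow $(d-1)$-simplices. We disprove this conjecture, and with it the more general conjecture of Holmsen, Kyn\v{c}l, and Valculescu. Our counterexamples use $d+7$ colors. They exist in all sufficiently large dimensions whenever neither $n$ nor $n+1$ is a prime power.

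In the positive direction, we use Volovikov's theorem to prove the Kano--Kyn\v{c}l conjecture in $\rr^3$, to prove it for $n\le 5$ in every dimension, and to reduce each fixed dimension to finitely many values of $n$.
\end{abstract}

\maketitle

\section{Introduction}

The ham sandwich theorem, a consequence of the Borsuk--Ulam theorem, is the starting point of the theory of mass partitions \cite{RS}. One of its best known applications concerns colored point sets. A finite set in $\rr^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. A set of colored points is \emph{rainbow} if its points have different colors.

\begin{theorem}[Akiyama, Alon 1989 \cite{AA}]\label{thm:AA}
Let $X$ be a set of $dn$ points in general position in $\rr^d$, with $n$ points in each of $d$ colors. Then $X$ can be partitioned into $n$ rainbow sets of $d$ points whose convex hulls are pairwise disjoint.
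\end{theorem}

A hyperplane in $\rr^d$ cannot halve more than $d$ measures in general, so it is natural to ask what survives when there are more measures than dimensions. Frick and Wellner \cite{FW} obtained structural answers from their extensions of Fan's theorem. Sober\'on \cite{Sob} extended these to matroids and other selection structures, and to partitions into a prime power number of parts. He pointed out that it is unclear how to pass from prime powers to arbitrary numbers of parts once such constraints are present.

For point sets, Kano and Kyn\v{c}l proposed an exact answer. Their conjecture says that the obvious necessary condition on the colors is the only one.

\begin{conjecture}[Kano, Kyn\v{c}l \cite{KK}]\label{conj:KK}
Let $X$ be a set of $dn$ points in general position in $\rr^d$, colored with any number of colors so that each color is used at most $n$ times. Then $X$ can be partitioned into $n$ rainbow sets of $d$ points whose convex hulls are pairwise disjoint.
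\end{conjecture}

The planar case is known \cite{Aich,KSU}. Kano and Kyn\v{c}l proved the following case with their hamburger theorem.

\begin{theorem}[Kano, Kyn\v{c}l 2018 \cite{KK}]\label{thm:KK}
\Cref{conj:KK} holds for sets with $d+1$ colors.
\end{theorem}

Holmsen, Kyn\v{c}l, and Valculescu \cite{HKV} made a more general conjecture. Suppose that a colored set of $kn$ points in general position in $\rr^d$ can be partitioned into $n$ sets of size $k$, each with at least $d$ colors. They conjectured that some such partition has pairwise disjoint convex hulls. The case $k=d$ is \cref{conj:KK}. Blagojevi\'c, Rote, Steinmeyer, and Ziegler \cite{BRSZ} proved the case of $d$ colors, and Blagojevi\'c, Pali\'c, Sober\'on, and Ziegler \cite{BPSZ} studied a continuous relaxation. As far as we know, \cref{conj:KK} was open in every dimension $d\ge 3$.

Our main result is that both conjectures are false.

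\begin{theorem}[Counterexamples]\label{thm:main}
Let $n\ge 2$ be an integer such that neither $n$ nor $n+1$ is a prime power. For every sufficiently large $d$ there is a set of $dn$ points in general position in $\rr^d$, colored with $d+7$ colors, with the following properties.
\begin{itemize}
\item Each color is used $n-1$ or $n$ times.
\item In every partition of the set into $n$ rainbow parts, the convex hulls of two of the parts intersect.
\end{itemize}
\end{theorem}

The theorem applies to $n=14,20,21,33,\dots$, a set of integers of density one. \Cref{thm:AA,thm:KK} hold for every $n$. With a few more colors, the arithmetic of $n$ becomes a real obstruction, even though the problem involves only finite sets and straight simplices. Our second result shows that prime powers do behave differently.

\begin{theorem}[Small dimension or few simplices]\label{thm:positive}
If \cref{conj:KK} fails in $\rr^d$, then the smallest $n$ for which it fails divides $\lcm(1,\dots,d)$ and is not a prime power. The conjecture holds for $n\le 5$ in every dimension, and it holds for all $n$ in $\rr^3$.
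\end{theorem}

The idea behind \cref{thm:main} is to make a point set compute. Each new color comes with a new dimension, and forces the separating hyperplanes of any solution to perform one operation on $n$ real numbers. We combine these operations to evaluate an equivariant map without zeros, and six further colors demand that the map vanish. Such maps were found by \"Ozaydin \cite{Oz}, and we use the strong form due to Avvakumov, Karasev, and Skopenkov \cite{AKS}. The main difficulty is that the available operation has a threshold that we do not control. This is where the condition on $n+1$ enters. The task resembles weak symmetry breaking in distributed computing, where prime powers are also the obstruction \cite{CR}.

In \cref{sec:geometry} we deduce \cref{thm:main} from a statement about threshold networks. We prove the topological ingredient of that statement in \cref{sec:symmetry}, and we build the network in \cref{sec:network}. We prove \cref{thm:positive} in \cref{sec:positive}.

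\section{From threshold networks to colored point sets}\label{sec:geometry}

Fix $n$ as in \cref{thm:main}, so $n\ge 14$. We write $[n]=\{1,\dots,n\}$, and $\one_t$ is the $t$-th standard basis vector of $\rr^n$. A vector in $\rr^n$ is \emph{constant} if all its entries are equal, and $x\equiv x'$ means that $x-x'$ is constant. The entries of $x$ in decreasing order are $x_{(1)}\ge\dots\ge x_{(n)}$. For a real number $\theta$, the vectors $\max(x,\theta)$ and $x_+=\max(x,0)$ are defined entry by entry.

\begin{definition}
A \emph{network with $N$ inputs} is a real vector space $V$ with a basis $e_1,\dots,e_N,f_1,\dots,f_M$, together with a \emph{gate} $(v_l,j_l)$ for each $l\in[M]$. Here $j_l\in[n-1]$, and $v_l$ lies in the span of $e_1,\dots,e_N,f_1,\dots,f_{l-1}$.

Given linear functionals $a_1,\dots,a_n$ on $V$, let $a(v)=(a_1(v),\dots,a_n(v))$. We say that $a$ is a \emph{run} if the following two conditions hold.
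\begin{itemize}
\item For each $i\in[N]$ there are $\tau(i)\in[n]$ and $\lambda_i\ge 0$ with $a(e_i)\equiv\lambda_i\one_{\tau(i)}$.
\item For each $l\in[M]$, with $x=a(v_l)$ and $j=j_l$, there is a \emph{threshold} $\theta\in[x_{(j+1)},x_{(j)}]$ with $a(f_l)\equiv\max(x,\theta)$.
\end{itemize}
The run is \emph{trivial} if $a_1=\dots=a_n$.
\end{definition}

We regard $\tau$ and the thresholds as part of the data of a run. If all $\lambda_i$ are zero, then induction on $l$ shows that the run is trivial. The point of the next theorem is that the number six does not depend on $N$.

\begin{theorem}[Network theorem]\label{thm:network}
Suppose that neither $n$ nor $n+1$ is a prime power. For every $N>n$ there are a network with $N$ inputs and vectors $w_1,\dots,w_6\in V$ such that every run in which $a(w_1),\dots,a(w_6)$ are all constant is trivial.
\end{theorem}

Let us first see how this gives the counterexamples.

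\begin{proof}[Proof of \cref{thm:main}]
Take the network of \cref{thm:network} with $N=7n$. We may assume that each $w_r$ is nonzero, since a zero vector can be replaced by $e_1$. Consider the multiset $X_0$ of vectors in $V$ with the following colors.
\begin{itemize}
\item For each $i\in[N]$, an \emph{input color} with $n-1$ copies of $-e_i$.
\item For each $l\in[M]$, a \emph{gate color} with $j_l$ copies of $v_l-f_l$ and $n-j_l$ copies of $-f_l$.
\item For each $r\in[6]$, an \emph{output color} with $n$ copies of $w_r$.
\end{itemize}
Choose a linear functional $\omega$ with $\omega(-e_i)=1$, and with $\omega(-f_1),\omega(-f_2),\dots$ successively so large that $\omega$ is positive on every gate color. After perturbing $\omega$ and changing the signs of some $w_r$, we may assume that $\omega$ is positive on all of $X_0$.

An \emph{allocation} of a colored multiset is a partition into $n$ rainbow parts, indexed by $[n]$. A color with $n$ points has one point in each part. Input color $i$ is missing from exactly one part, which we call $\tau(i)$. A \emph{separating system} for an allocation is a family of nonzero linear functionals $h_{st}=-h_{ts}$, for distinct $s,t\in[n]$, such that $h_{st}\ge 0$ on part $s$. It follows that $h_{st}\le 0$ on part $t$. The system is \emph{cyclic at $z$} if there are distinct $s,t,u$ for which $h_{st}(z)$, $h_{tu}(z)$, and $h_{us}(z)$ are all positive.

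\medskip
\noindent\emph{Step 1. Suppose that $X_0$ is allocated, and that linear functionals $a_1,\dots,a_n$ satisfy $a_s(p)=\max_t a_t(p)$ for every $s$ and every $p$ in part $s$. Then $a_1=\dots=a_n$.}

For input color $i$, the number $a_t(e_i)$ is minimal for every $t\ne\tau(i)$. Therefore $a(e_i)\equiv\lambda_i\one_{\tau(i)}$ with $\lambda_i\ge 0$.

For gate color $l$, let $x=a(v_l)$, and let $S$ be the set of $j_l$ parts assigned the first kind of point, $v_l-f_l$. Put
\[
A=\max_t\,(x_t-a_t(f_l)),\qquad B=\max_t\,(-a_t(f_l)).
\]
Then $a_t(f_l)\ge x_t-A$, with equality for $t\in S$. Also $a_t(f_l)\ge -B$, with equality for $t\notin S$. With $\theta=A-B$ we get $a(f_l)\equiv\max(x,\theta)$. Moreover, $x_t\ge\theta$ for $t\in S$ and $x_t\le\theta$ for $t\notin S$, so $\theta\in[x_{(j_l+1)},x_{(j_l)}]$.

Thus $a$ is a run. The output colors force each $a(w_r)$ to be constant, so the run is trivial.

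\medskip
\noindent\emph{Step 2. Every separating system for an allocation of $X_0$ is cyclic at some $z\in V$.}

Suppose that $(h_{st})$ is not cyclic anywhere. By Gordan's theorem of the alternative, for distinct $s,t,u$ there are $\alpha,\beta,\gamma\ge 0$, not all zero, with
\begin{equation}\label{eq:triple}
\alpha h_{st}+\beta h_{tu}+\gamma h_{us}=0.
\end{equation}
The functionals are nonzero, so at least two of these coefficients are positive.

If $\tau(i)\notin\{s,t\}$, then parts $s$ and $t$ both contain $-e_i$, so $h_{st}(e_i)=0$. Let $\mu_{st}$ be the vector of the numbers $h_{st}(e_i)$ with $\tau(i)=s$. We claim that $\mu_{st}$ and $\mu_{ts}$ are not both zero. Otherwise $h_{st}$ vanishes on every $e_i$. Once $h_{st}(v_l)=0$, the functional $h_{st}$ equals $-h_{st}(f_l)$ on all of gate color $l$. This color meets parts $s$ and $t$, so $h_{st}(f_l)=0$. Induction on $l$ gives $h_{st}=0$, a contradiction.

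Evaluate \eqref{eq:triple} on the $e_i$ with $\tau(i)=t$, and then on those with $\tau(i)=u$. We obtain
\begin{equation}\label{eq:mu}
\alpha\mu_{ts}=\beta\mu_{tu},\qquad \beta\mu_{ut}=\gamma\mu_{us}.
\end{equation}
Write $t\prec s$ if $\mu_{ts}=0$. This relation is asymmetric by the claim, and it is also transitive. Indeed, if $u\prec t\prec s$, then $\mu_{ts}=0$ and $\mu_{tu}\ne 0$. By \eqref{eq:mu} we have $\beta=0$, so $\gamma>0$, and so $\mu_{us}=0$.

Let $t$ be a maximal element for $\prec$. Then $\mu_{ts}\ne 0$ for all $s\ne t$, and we rescale the functionals by positive factors so that $\|\mu_{ts}\|=1$. Define $a_t=0$, and $a_s=h_{st}$ for $s\ne t$. If $s,t,u$ are distinct, then \eqref{eq:mu} gives $\alpha=\beta$, and this number is positive. By \eqref{eq:triple},
\[
a_s-a_u=h_{st}+h_{tu}=\frac{\gamma}{\alpha}\,h_{su}.
\]
Hence $a_s-a_u$ is a nonnegative multiple of $h_{su}$ for every pair $s\ne u$. The functionals $a_1,\dots,a_n$ satisfy the hypothesis of Step 1 and are not all equal, a contradiction.

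\medskip
\noindent\emph{Step 3. Excluding cyclic systems.}

There are finitely many allocations of $X_0$. Their separating systems with functionals of norm one form a compact set, and being cyclic at a given vector is an open condition. By Step 2, there are $z_1,\dots,z_L\in V$ such that every separating system is cyclic at one of them. We may make $L$ as large as we wish.

Let $V^+$ be obtained from $V$ by adding new basis vectors $g_1,\dots,g_L$. Let $X$ be obtained from $X_0$ by adding, for each $q\in[L]$, a \emph{test color} with the $n$ points
\[
g_q+bz_q,\qquad b=1,\dots,n.
\]
Extend $\omega$ to $V^+$, with each $\omega(g_q)$ so large that $\omega$ is positive on $X$.

We claim that no allocation of $X$ has a separating system. Suppose that $(h_{st})$ is one. If $h_{st}$ vanished on $V$, it would equal $h_{st}(g_q)$ on all of test color $q$, and so it would vanish on each $g_q$ too. Therefore the restrictions to $V$ are nonzero and form a separating system for an allocation of $X_0$. This system is cyclic at some $z_q$, say for $s,t,u$. Let $g_q+b_sz_q$ be the point of test color $q$ in part $s$, and define $b_t,b_u$ likewise. Then
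\[
h_{st}(g_q+b_sz_q)\ge 0\ge h_{st}(g_q+b_tz_q),
\]
so $b_s>b_t$. In the same way $b_t>b_u$ and $b_u>b_s$, which is impossible.

\medskip
\noindent\emph{Step 4. The point set.}

Let $d=N+M+L-1$, so $\dim V^+=d+1$. Rescale each vector of $X$ by a positive factor so that it lies in the hyperplane $\{\omega=1\}$, which we identify with $\rr^d$. There are $N+M+L+6=d+7$ colors. Exactly $N=7n$ of them have $n-1$ points, and the others have $n$. The number of points is therefore $(d+7)n-7n=dn$.

Take a sequence of sets in general position that converges to $X$. Suppose that each of them has a partition into $n$ rainbow parts with pairwise disjoint convex hulls. Separate each pair of parts by a hyperplane, given by a linear functional of norm one on $V^+$. Along a subsequence the allocation is fixed and the functionals converge. The limit is a separating system for an allocation of $X$, contrary to Step 3. So some set in the sequence has no such partition. Since $L$ can be any large integer, so can $d$.
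\end{proof}

\section{Breaking symmetry with unreliable thresholds}\label{sec:symmetry}

Our topological input is the following theorem.

\begin{theorem}[Avvakumov, Karasev, Skopenkov 2023 \cite{AKS}]\label{thm:AKS}
Let $r\ge 2$ be an integer that is not a prime power, and let $Y$ be a finite complex with a free piecewise linear action of the symmetric group $S_r$. Then there is a continuous equivariant map $Y\to(\rr^2)^r$ whose image contains no point of the form $(x,\dots,x)$.
\end{theorem}

Let $\Delta\subset\rr^N$ be the standard simplex with the $\ell_1$ metric. Let $\cc_r$ be the compact space of $r$-element subsets of $\Delta$ whose points have pairwise disjoint supports, with the Hausdorff metric. Two different points of such a set are at distance $2$.

The ordered $r$-tuples with pairwise disjoint supports form the deleted product of $\Delta$, a finite complex on which $S_r$ acts freely. For $r\in\{n,n+1\}$, \cref{thm:AKS} therefore assigns a vector in $\rr^2$, continuously, to each pair $(c,y)$ with $y\in c\in\cc_r$. By the Tietze extension theorem we obtain a continuous map
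\[
\psi_r:\cc_r\times\Delta\to\rr^2
\]
such that $\psi_r(c,\cdot)$ is not constant on $c$, for every $c\in\cc_r$.

Our network cannot evaluate $\psi_n$ directly, because it only has approximate information about $c$. We now describe that information. Let $\Phi$ be the set of continuous functions $\Delta\to[0,1]$, and let $\Theta=[0,1]^{\Phi}$. This is a compact Hausdorff space in the product topology.

\begin{definition}
A set $c\in\cc_n$ is \emph{consistent} with $\theta\in\Theta$ if, for every $\varphi\in\Phi$, the number $\theta(\varphi)$ lies in the closed interval between the third and the fourth largest of the $n$ values of $\varphi$ on $c$.
\end{definition}

The consistent pairs $(\theta,c)$ form a compact set $Z\subset\Theta\times\cc_n$.

\begin{lemma}\label{lem:symmetry}
There is a continuous map $F:\Theta\times\Delta\to\rr^5$ such that $F(\theta,\cdot)$ is not constant on $c$ whenever $(\theta,c)\in Z$.
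\end{lemma}

\begin{proof}
Suppose that $c\ne c'$ are consistent with the same $\theta$. We claim that
\begin{equation}\label{eq:adjacent}
|c\cap c'|=n-1.
\end{equation}
Otherwise we can choose four points of $c$, at least two of which are not in $c'$. Take $\varphi\in\Phi$ equal to $1$ on these four points and to $0$ on the rest of $c\cup c'$. Consistency with $c$ gives $\theta(\varphi)=1$, while consistency with $c'$ gives $\theta(\varphi)=0$. This proves \eqref{eq:adjacent}.

If a third consistent set $c''$ misses a point of $c\cap c'$, then by \eqref{eq:adjacent} it contains all other points of $c\cup c'$. Therefore
\begin{equation}\label{eq:dichotomy}
c''\subset c\cup c'\qquad\mbox{or}\qquad c\cap c'\subset c''.
\end{equation}

By compactness, there is $\delta>0$ such that the values of $\psi_n(c,\cdot)$ on $c$ have diameter at least $\delta$ for every $c\in\cc_n$. Choose $\varepsilon>0$ so that
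\begin{equation}\label{eq:epsilon}
\|\psi_n(c,y)-\psi_n(c',y)\|\le\delta/3\qquad\mbox{whenever }\dist(c,c')<\varepsilon.
\end{equation}
We construct $F=(F_1,F_2,F_3)$, with values in $\rr^2\times\rr\times\rr^2$. Each $F_i$ is first defined on a closed subset of $\Theta\times\Delta$, and is then extended by Tietze's theorem. We also use the fact that a map between compact Hausdorff spaces with a closed graph is continuous.

\medskip
\noindent\emph{The map $F_1$.}
Let $\Theta_1$ be the set of $\theta$ for which some $U\in\cc_{n+1}$ has at least three $n$-element subsets consistent with $\theta$. Every set consistent with $\theta$ then lies in $U$. Otherwise, by \eqref{eq:dichotomy}, it would contain the pairwise intersections of the three subsets, and these cover $U$. Thus $U=U(\theta)$ is unique.

The tuples formed by $\theta$, $U$, and the three omitted points of $U$ make up a compact set. Hence $\Theta_1$ is closed and $U(\theta)$ is continuous. For $\theta\in\Theta_1$ we define
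\[
F_1(\theta,y)=\psi_{n+1}(U(\theta),y).
\]

\medskip
\noindent\emph{The map $F_2$.}
Let $\Theta_2$ be the closed set of $\theta$ that have two consistent sets $c,c'$ such that $\dist(c,c')\ge\varepsilon$ and $F_1(\theta,\cdot)$ is constant on each of $c$ and $c'$. Since $c$ and $c'$ overlap, $F_1(\theta,\cdot)$ is then constant on $c\cup c'$. It follows that $\theta\notin\Theta_1$, as otherwise $c\cup c'=U(\theta)$.

No third consistent set lies in $c\cup c'$. If one did, any two points of $c\cup c'$ would lie together in one of the three sets. This would give $c\cup c'\in\cc_{n+1}$ and $\theta\in\Theta_1$. By \eqref{eq:dichotomy}, every consistent set therefore contains $c\cap c'$. So $K(\theta)=c\cap c'\in\cc_{n-1}$ is the intersection of all sets consistent with $\theta$, and it depends only on $\theta$.

The tuples $(\theta,c,c',K)$, with $\theta,c,c'$ as above and $K\in\cc_{n-1}$ contained in both $c$ and $c'$, form a compact set. Hence $K(\theta)$ is continuous. For $\theta\in\Theta_2$ we define
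\[
F_2(\theta,y)=\dist(y,K(\theta)).
\]
For such $\theta$, this function is not constant on any consistent set.

\medskip
\noindent\emph{The map $F_3$.}
Let $Z'$ be the compact set of pairs $(\theta,c)\in Z$ such that $F_1(\theta,\cdot)$ and $F_2(\theta,\cdot)$ are both constant on $c$. Let $\Theta'$ be its projection to $\Theta$. We have $\Theta'\cap\Theta_2=\emptyset$. Therefore, if $(\theta,c)$ and $(\theta,c')$ are in $Z'$, then $\dist(c,c')<\varepsilon$.

For $c'\in\cc_n$, let $O(c')$ be the set of $\theta\in\Theta'$ such that $\dist(c,c')<\varepsilon$ for all $c$ with $(\theta,c)\in Z'$. These sets are open in $\Theta'$ because $Z'$ is compact, and we have just seen that they cover $\Theta'$. Choose a partition of unity $\chi_1,\dots,\chi_J$ subordinate to a finite subcover $O(c_1),\dots,O(c_J)$. For $\theta\in\Theta'$ we define
\[
F_3(\theta,y)=\sum_{j=1}^J\chi_j(\theta)\,\psi_n(c_j,y).
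\]
If $(\theta,c)\in Z'$, then \eqref{eq:epsilon} shows that $F_3(\theta,\cdot)$ is within $\delta/3$ of $\psi_n(c,\cdot)$, so it is not constant on $c$. For the pairs in $Z\setminus Z'$, one of $F_1,F_2$ is not constant on $c$.
\end{proof}

\section{Construction of the network}\label{sec:network}

We start with $N$ inputs and no gates, and we append gates as we need them. A run of an enlarged network restricts to a run of the original one.

Our first output vector is $w_1=e_1+\dots+e_N$. We call a run \emph{normalized} if
\[
\sum_{i:\,\tau(i)=t}\lambda_i=1\qquad\mbox{for every }t\in[n].
\]
If a run is nontrivial and $a(w_1)$ is constant, then some positive multiple of it is normalized. So it suffices to find five more vectors that are not all sent to constants by any normalized run.

In a normalized run, let $y_t\in\Delta$ have $i$-th coordinate $\lambda_i$ if $\tau(i)=t$, and $0$ otherwise. Then $\{y_1,\dots,y_n\}\in\cc_n$.

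\begin{definition}
Let $z$ be a rule that assigns a vector in $\rr^n$ to each normalized run of a given network. We call $z$ a \emph{signal} if, after appending finitely many gates, there is a vector $v$ with $a(v)\equiv z$ in every normalized run. A \emph{register} is a signal whose entries are nonnegative and uniformly bounded, and which has at least three zero entries in every normalized run.
\end{definition}

Signals form a vector space, and the \emph{input registers} $\lambda_i\one_{\tau(i)}$ are registers. In one situation a gate has no freedom in its threshold.

\begin{lemma}\label{lem:exact}
Let $z$ be a signal that always has at most $n-3$ positive entries and at most one negative entry. Then $z_+$ is a signal.
\end{lemma}

\begin{proof}
We have $z_{(n-2)}=z_{(n-1)}=0$. If $a(v)\equiv z$, append the gate $(v,n-2)$. Its threshold is forced, and the new basis vector $f$ satisfies $a(f)\equiv z_+$.
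\end{proof}

This is enough to approximate any continuous function of the $t$-th entries of the registers, for all $t$ at once.

\begin{lemma}\label{lem:local}
Let $p^1,\dots,p^R$ be registers, the first $N$ of which are the input registers. Let $H:\rr^R\to\rr$ be continuous, and let $\varepsilon>0$. Then there is a signal $z$ such that
\[
|z_t-H(p^1_t,\dots,p^R_t)|\le\varepsilon
\]
for every $t\in[n]$ and every normalized run.
\end{lemma}

\begin{proof}
Choose $B\ge 1$ such that all entries of the registers lie in $[0,B]$. Let $C$ be the maximum of $|H|$ on $[0,B]^R$, and let $\eta=\varepsilon/(N(2C+1))$.

Fix $i\in[N]$, and write $t=\tau(i)$ and $p_t=(p^1_t,\dots,p^R_t)$. Let $\mathcal{L}_i$ be the vector space of real functions $\xi$ of the run for which $\xi\one_t$ is a signal. It contains $\lambda_i$. By \cref{lem:exact} it is closed under $\xi\mapsto\xi_+$, and so under maxima and minima.

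Let $\kappa=B/\eta$. For each $r$, the signal $p^r-\kappa\lambda_i\one_t$ satisfies the hypothesis of \cref{lem:exact}, and
\[
p^r-(p^r-\kappa\lambda_i\one_t)_+=\min(p^r_t,\kappa\lambda_i)\,\one_t.
\]
Hence $\min(p^r_t,\kappa\lambda_i)\in\mathcal{L}_i$. This function equals $p^r_t$ whenever $\lambda_i\ge\eta$. In that case, the sum of these functions over $r\le N$ equals $1$.

By the lattice version of the Stone--Weierstrass theorem, the function $x\mapsto x_iH(x)$ on $[0,B]^R$ can be approximated within $\eta$ by an expression built from the coordinates and the constant $1$, using linear combinations, maxima, and minima. Substitute the functions above into this expression. Since $p^i_t=\lambda_i$, we get $\xi\in\mathcal{L}_i$ with
\[
|\xi-\lambda_iH(p_t)|\le\eta\qquad\mbox{whenever }\lambda_i\ge\eta.
\]
Now let $\xi_i=\max(-C\lambda_i,\min(\xi,C\lambda_i))\in\mathcal{L}_i$. Both $\xi_i$ and $\lambda_iH(p_t)$ lie in $[-C\lambda_i,C\lambda_i]$. They differ by at most $\eta$ if $\lambda_i\ge\eta$, and by at most $2C\eta$ otherwise.

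Finally, take $z=\sum_i\xi_i\one_{\tau(i)}$. For each $t$, the entry $z_t$ is within $N(2C+1)\eta=\varepsilon$ of $\sum_{i:\,\tau(i)=t}\lambda_iH(p_t)=H(p_t)$.
\end{proof}

To pass information between different indices $t$, we use gates whose thresholds are not forced.

\begin{proof}[Proof of \cref{thm:network}]
Let $F$ be the map from \cref{lem:symmetry}, and use the maximum norm on $\rr^5$. Since $Z$ is compact, there is $\delta>0$ such that the values of $F(\theta,\cdot)$ on $c$ have diameter at least $\delta$ for all $(\theta,c)\in Z$.

By the Stone--Weierstrass theorem, there are distinct $\varphi_1,\dots,\varphi_R\in\Phi$ and a polynomial map $P:\rr^R\times\rr^N\to\rr^5$ such that
\[
\|P(\theta(\varphi_1),\dots,\theta(\varphi_R),y)-F(\theta,y)\|\le\delta/10\qquad\mbox{on }\Theta\times\Delta.
\]
Choose $\varepsilon\in(0,1)$ so that, starting from a point of $[0,1]^R\times\Delta$, changing each of the first $R$ arguments by at most $2\varepsilon$ changes $P$ by at most $\delta/10$. Extend each $\varphi_r$ continuously to $\rr^N$.

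Fix $r\in[R]$. Applying \cref{lem:local} to the input registers, we append gates and obtain a vector $v$ and a signal $x\equiv a(v)$ with $|x_t-\varphi_r(y_t)|\le\varepsilon$ for all $t$. Append the gate $(v,3)$. In each normalized run there is then a number $\vartheta_r\in[x_{(4)},x_{(3)}]$ such that the new basis vector $f$ satisfies $a(f)\equiv\max(x,\vartheta_r)$. Define vectors $p^r$ and $q^r$ by
\[
p^r_t=(x_t-\vartheta_r)_+,\qquad q^r_t=(\vartheta_r-x_t)_+.
\]
We have $p^r\equiv a(f)$ and $q^r\equiv a(f-v)$. The first vector has at least $n-3$ zero entries, and the second has at least three. Both are nonnegative and bounded, so they are registers.

For every $t$ we have $\vartheta_r=x_t-p^r_t+q^r_t$. Hence the number
\[
\sigma_{r,t}=\varphi_r(y_t)-p^r_t+q^r_t
\]
is within $\varepsilon$ of $\vartheta_r$. Also, $\vartheta_r$ is within $\varepsilon$ of some number $\theta(\varphi_r)$ between the third and the fourth largest of $\varphi_r(y_1),\dots,\varphi_r(y_n)$. For all other $\varphi\in\Phi$, let $\theta(\varphi)$ be the third largest of the values $\varphi(y_t)$. Each normalized run thus gives a point $\theta\in\Theta$ that is consistent with $\{y_1,\dots,y_n\}$ and satisfies
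\[
|\sigma_{r,t}-\theta(\varphi_r)|\le 2\varepsilon\qquad\mbox{for all $r$ and $t$.}
\]

The vector $P(\sigma_{1,t},\dots,\sigma_{R,t},y_t)$ is a fixed continuous function of the $t$-th entries of the input registers and of the registers $p^r,q^r$. By \cref{lem:local}, there are five signals whose $t$-th entries approximate it within $\delta/10$. These entries are within $3\delta/10$ of $F(\theta,y_t)$. By the choice of $\delta$, the five signals are never all constant. We append the gates that realize them, and we let $w_2,\dots,w_6$ be the corresponding vectors.
\end{proof}

\section{Positive results from Volovikov's theorem}\label{sec:positive}

Let $r$ be a power of a prime $p$, and let $G$ be the elementary abelian $p$-group of order $r$. We write $G^{*k}$ for the $k$-fold join of $G$, which is a free $G$-complex of dimension $k-1$. We write $W_G$ for the space of vectors in $\rr^G$ whose entries add up to zero.

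\begin{theorem}[Volovikov 1996 \cite{Vol}]\label{thm:volovikov}
For every $m\ge 1$, each continuous $G$-equivariant map $G^{*(m(r-1)+1)}\to W_G^{\oplus m}$ has a zero.
\end{theorem}

We need a version in which the target space is large but the image is small.

\begin{lemma}\label{lem:arrangement}
Let $m\ge d$, let $S$ be the unit sphere of $W_G^{\oplus d}$, and let $F:S\to W_G^{\oplus m}$ be continuous and $G$-equivariant. If the image of $F$ lies in a finite union $A$ of linear subspaces of dimension less than $d(r-1)$, then $F$ has a zero.
\end{lemma}

\begin{proof}
We may assume that $A$ is $G$-invariant. Its subspaces have codimension at least $k=(m-d)(r-1)+1$, so the complement of $A$ is $(k-2)$-connected. Hence there is an equivariant map $\beta:G^{*k}\to W_G^{\oplus m}\setminus A$. Since $S$ is $(d(r-1)-2)$-connected, there is also an equivariant map $\alpha:G^{*d(r-1)}\to S$. The join of the two domains is $G^{*(m(r-1)+1)}$. By \cref{thm:volovikov}, there are $x$, $y$, and $\lambda\in[0,1]$ with
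\[
(1-\lambda)F(\alpha(x))-\lambda\beta(y)=0.
\]
If $\lambda>0$, then $\beta(y)\in A$, which is false. So $\lambda=0$ and $F(\alpha(x))=0$.
\end{proof}

We apply the lemma to the dual variables of an assignment problem. The link between assignment problems and convex partitions goes back to Aurenhammer, Hoffmann, and Aronov \cite{AHA}. The integrality of flows was used for colored point sets in \cite{BRSZ}.

\begin{proof}[Proof of \cref{thm:positive}]
Let $X\subset\rr^d$ be a counterexample with $n$ as small as possible, so $n\ge 2$. Let $m$ be the number of colors it uses, and let $c(x)$ be the color of $x$. By \cref{thm:AA}, $m\ge d+1$.

Suppose that the first assertion is false. Then $n$ has a prime power divisor $r$ such that $r>d$ or $r=n$. Let $s=n/r$, and let $G$ be as above. Call a partition $(X_t)_{t\in G}$ of $X$ \emph{balanced} if every part has $ds$ points and at most $s$ points of each color. Balanced partitions exist: list the points color by color and deal them out cyclically.

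Given $a=(a_t)_{t\in G}$ with $a_t\in\rr^d$, consider the problem of maximizing
\[
\sum_{t\in G}\sum_{x\in X_t}\langle a_t,x\rangle
\]
over balanced partitions. The maximum is a continuous function of $a$. This is a network flow problem with integer capacities, so it has the same value as its linear relaxation. The dual program minimizes
\[
\sum_{x\in X}z_x+s\sum_{t\in G}\Bigl(d\,b_t+\sum_{c=1}^m u_{t,c}\Bigr)
\]
subject to
\[
z_x+b_t+u_{t,c(x)}\ge\langle a_t,x\rangle,\qquad u_{t,c}\ge 0.
\]

The optimal dual solutions form a polyhedron. It is defined by a fixed matrix and a right-hand side that depends continuously on $a$. By Hoffman's theorem \cite{Hof}, nonempty polyhedra with a fixed matrix depend continuously on the right-hand side in the Hausdorff distance. Let $u(a)$ be the point of least Euclidean norm in the projection of this polyhedron to the $u$-coordinates. Then $u(a)$ is continuous and $G$-equivariant.

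We claim that $u(a)$ has fewer than $d(r-1)$ nonzero entries. Fix an optimal balanced partition. By complementary slackness, $u_{t,c}>0$ implies that $X_t$ has exactly $s$ points of color $c$.
\begin{itemize}
\item For each $t$, at most $d$ of the entries $u_{t,c}$ are positive. If exactly $d$ were, we could subtract a small $\varepsilon>0$ from each and add $\varepsilon$ to $b_t$. The solution would remain optimal and $\|u\|$ would decrease. So there are at most $r(d-1)$ nonzero entries, which is less than $d(r-1)$ if $r>d$.
\item Suppose that $r=n$, so $s=1$. If color $c$ has $k$ points, at most $k$ of the entries $u_{t,c}$ are positive. If exactly $k$ were, we could subtract $\varepsilon$ from each and add $\varepsilon$ to $z_x$ for every $x$ of color $c$. Again the solution would remain optimal and $\|u\|$ would decrease. So there are at most $dn-m<d(r-1)$ nonzero entries.
\end{itemize}
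This proves the claim.

Now restrict $a$ to the unit sphere of $W_G^{\oplus d}$, and let $F(a)$ be the orthogonal projection of $u(a)$ to $W_G^{\oplus m}$. By the claim and \cref{lem:arrangement}, $F(a)=0$ for some $a$. For this $a$, the entry $u_{t,c}$ does not depend on $t$. Let $A_t(x)=\langle a_t,x\rangle-b_t$. By complementary slackness, an optimal balanced partition satisfies
\[
A_t(x)=\max_{t'\in G}A_{t'}(x)\qquad\mbox{for all }x\in X_t.
\]

Merge the parts that have the same function $A_t$. The vectors $a_t$ are not all equal, so we obtain at least two sets. Any two of them lie weakly on opposite sides of a hyperplane $\{A_t=A_{t'}\}$. The points of $X$ on this hyperplane are affinely independent, so the two sets have disjoint convex hulls. Each merged set has $dn'$ points and at most $n'$ of each color, for some $n'<n$. By the minimality of $n$, each has a partition as in \cref{conj:KK}. Together these give such a partition of $X$, a contradiction.

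This proves the first assertion. The case $n\le 5$ follows, since $2,3,4,5$ are prime powers.

For $d=3$, the only candidate for the smallest $n$ is $6$. Take a counterexample with $18$ points and as few colors as possible. Any two colors have at least $7$ points together, since otherwise we could merge them. If there were five or more colors, the two smallest would have at least $7$ points in total and three others would have at least $4$ each. This gives at least $19$ points. So there are three or four colors, and these cases are covered by \cref{thm:AA,thm:KK}.
\end{proof}

\begin{remark}
The dimension in \cref{thm:main} comes from compactness arguments, and we have no explicit bound for it. We do not know whether the hypothesis on $n+1$ can be dropped, so the smallest $n$ with a counterexample is only known to lie between $6$ and $14$. We also do not know what happens with $d+2,\dots,d+6$ colors. In $\rr^4$, \cref{thm:positive} reduces \cref{conj:KK} to the two cases $n=6$ and $n=12$.
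\end{remark}

\end{document}
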